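\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{thmF}{Theorem F}

\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathbb H}
\newcommand{\g}{\mathbf g}
\newcommand{\p}{\mathbf P}
\newcommand{\ome}{\boldsymbol\omega}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dd}{\mathrm d}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Equiaffine immersions and Minkowski's formula]{Equiaffine immersions, maximal submanifolds and Minkowski's formula}
\author{Claude}
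\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the correspondence, in the form stated by Rungi, between equiaffine immersions in $\R^{n+1}$, horizontal immersions in the pseudohyperbolic space $\h^{n+1,n}$ and Lagrangian immersions in the para-complex hyperbolic space $\h^n_\tau$. The equivalence between maximal immersions and proper affine spheres follows, in every dimension and signature, from the exterior derivative of one $(n-1)$-form. Induced affine connections and Pick tensors are not used. We also recover two applications: a boundary problem in $\h^n_\tau$ and the harmonicity of the Blaschke lift.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent A hypersurface of $\R^{n+1}$ with a transverse vector field determines at each point a vector, and a covector taking the value $1$ on it. Such pairs form a quadric in a vector space of signature $(n+1,n+1)$. Affine differential geometry is thus linked to submanifold theory in pseudo-Riemannian space forms, and under this link proper affine spheres become maximal submanifolds (\cite{Vra02,Hil11a,Hil11b,Run25}).

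The purpose of this paper is to simplify the proof of the main result of \cite{Run25}, namely the two-way correspondence formed by statements A--D below. The proof is contained in Section \ref{sec:main}. We then deduce the two applications E and F. The lettering is that of \cite{Run25}, and no result of that paper is used.

\subsection{The correspondence}
All manifolds are smooth and connected, and $M$ has dimension $n\ge1$. Put $E=\R^{n+1}$ and give $E\oplus E^*$ the bilinear form
\[
\hat\g\big((v,\varphi),(w,\psi)\big)=\tfrac12\big(\pair{\varphi}{w}+\pair{\psi}{v}\big).
\]
The vectors of square norm $-1$ form the pseudohyperbolic space $\h^{n+1,n}$. The action $(v,\varphi)\mapsto(e^tv,e^{-t}\varphi)$ defines a principal $\R$-bundle $\pi:\h^{n+1,n}\to\h^n_\tau$ over the \emph{para-complex hyperbolic space}. The remaining terminology is recalled in Section \ref{sec:prelim}. Proper affine spheres are always centered at the origin.

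\begin{thmA}[Section \ref{sec:immersions}]
Let $(f,\xi)$ be a non-degenerate equiaffine immersion of $M$, with conormal map $\nu$ and invertible shape operator $S$. Then $\sigma=(-\xi,\nu):M\to\h^{n+1,n}$ is a horizontal, $\phi$-anti-invariant immersion, and it induces the centroaffine metric of $\nu$. Its projection $\bar\sigma=\pi\circ\sigma$ is a non-degenerate Lagrangian immersion inducing the same metric.
\end{thmA}

\begin{corB}[Section \ref{sec:mean}]
Under these hypotheses the following are equivalent:
\begin{enumerate}
\item[(i)] $\sigma$ is maximal;
\item[(ii)] $\bar\sigma$ is maximal;
\item[(iii)] $\nu$ is a proper affine sphere.
\end{enumerate}
\end{corB}

\noindent Conversely, every map $\bar\sigma:M\to\h^n_\tau$ has a lift $\sigma_0=(-x,y)$, for instance the one for which $x$ has Euclidean norm $1$. The other lifts are $\sigma_\mu=(-e^\mu x,e^{-\mu}y)$, with $\mu\in C^\infty(M)$.

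\begin{thmC}[Section \ref{sec:inverse}]
Let $\bar\sigma:M\to\h^n_\tau$ be a non-degenerate Lagrangian immersion of a simply connected manifold. Then:
\begin{enumerate}
\item[(i)] every $\sigma_\mu$ is $\phi$-anti-invariant, and the horizontal part of its differential induces the metric of $\bar\sigma$;
\item[(ii)] some lift $\sigma_{\hat\mu}$ is horizontal, and $\hat\mu$ is unique up to an additive constant;
\item[(iii)] the maps $e^{\hat\mu}x$ and $e^{-\hat\mu}y$ are mutually dual centroaffine immersions, determined by $\bar\sigma$ up to homothety.
\end{enumerate}
\end{thmC}

\begin{corD}[Section \ref{sec:inverse}]
Under these hypotheses the following are equivalent:
\begin{enumerate}
\item[(i)] $\bar\sigma$ is maximal;
\item[(ii)] $\sigma_{\hat\mu}$ is maximal;
\item[(iii)] $e^{\hat\mu}x$ and $e^{-\hat\mu}y$ are proper affine spheres.
\end{enumerate}
\end{corD}

\noindent The horizontal part is not mentioned in \cite[Theorem C(i)]{Run25}, but that statement has to be read in this way. Indeed, we show that the full metric induced by $\sigma_\mu$ is the metric of $\bar\sigma$ plus $(\dd\mu-\dd\hat\mu)^2$.

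\medskip
\noindent The substance of the correspondence is the assertion about maximality. For centroaffine immersions it goes back to Vrancken (\cite{Vra02}), and the Lagrangian side was developed by Hildebrand (\cite{Hil11a,Hil11b}). In \cite[\S 3]{DHK24} and \cite[\S 3]{Run25}, the second fundamental form is computed from a pair of conjugate connections, and the mean curvature is identified with a trace of the Pick tensor. To reach affine spheres, \cite{Run25} then quotes their characterization by the vanishing of this trace, and the theorem that the dual of a proper affine sphere is again one.

We bypass all these steps. The two components $x,y$ of a horizontal immersion $\sigma=(-x,y)$ induce volume forms $e^{\beta}\vol_g$ and $e^{-\beta}\vol_g$, where $g$ is the induced metric. By definition, each component is a proper affine sphere exactly when $\beta$ is constant. Differentiating the form $\det(a,x,\dd x,\dots,\dd x)$, for a constant vector $a$, gives directly
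\[
n\,\mathbf H_\sigma=\phi(\sigma_*\grad\beta).
\]
Corollaries B and D follow at once, and so does the duality of proper affine spheres.

The ingredients are classical, and our contribution is the shortcut they provide. The $(n-1)$-form is of the kind used to prove Minkowski's integral formulas. For convex bodies, the identity it yields (Lemma \ref{lem:minkowski}) gives the first eigenfunctions of Hilbert's operator, which Milman identified with the centroaffine Laplacian (\cite[Theorem 4.8]{Mil21}). For $\beta=0$ it is Blaschke's expression of the affine normal as a Laplacian (see \cite{NS94}). The function $\beta$ is the analogue of the Legendrian angle of \cite{CLU06}, which satisfies the same mean curvature formula; see \cite{AS15} for Lagrangian submanifolds of para-complex Euclidean space. The lifting argument for Theorem C is the standard one (compare \cite[\S 2.2]{DHK24}).

\subsection{The boundary at infinity}
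The projective model $\hat\h^n_\tau=\h^n_\tau/\{\pm1\}$ is the open subset of $\R\mathbb P^n\times(\R\mathbb P^n)^*$ formed by the pairs $([v],[\varphi])$ with $\pair{\varphi}{v}\neq0$. Its complement is the variety of point--hyperplane flags. The \emph{boundary at infinity} $\partial_\infty L$ of a subset $L\subset\hat\h^n_\tau$ is the set of flags in its closure. For a properly convex domain $\Omega\subset\R\mathbb P^n$, let $\overline\Lambda_\Omega$ be the set of flags made of a point of $\partial\Omega$ and a hyperplane supporting $\Omega$ there.

\begin{thmE}[Section \ref{sec:boundary}]
If $\Omega$ is strictly convex, there is a complete, spacelike, maximal, Lagrangian $n$-submanifold of $\hat\h^n_\tau$ with boundary at infinity $\overline\Lambda_\Omega$. For $n\ge2$ there is only one.
\end{thmE}

\noindent As in \cite{Run25}, this application rests on the theorem of Cheng and Yau on hyperbolic affine spheres. We do not assume that supporting hyperplanes are unique. We shall see that uniqueness fails for $n=1$.

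\subsection{Blaschke lift of hyperbolic affine spheres}
We regard the symmetric space $\mathbb X_{n+1}=\mathrm{SL}(n+1,\R)/\mathrm{SO}(n+1)$ as the set of scalar products of determinant one on $E$. Let $x:M\to E$ be a hyperbolic affine sphere, scaled so that its affine normal is $x$, and let $g$ be its Blaschke metric. Its \emph{Blaschke lift} sends $p\in M$ to the element of $\mathbb X_{n+1}$ which equals $g$ on $x_*(T_pM)$ and makes $x(p)$ orthogonal to this hyperplane.

\begin{thmF}[Section \ref{sec:harmonic}]
The Blaschke lift $(M,g)\to\mathbb X_{n+1}$ is harmonic.
\end{thmF}

\noindent The case $n=2$ is due to Labourie (\cite{Lab07}). The proof in \cite{Run25} passes through an auxiliary homogeneous space and the covariant derivative of the Pick tensor. We deduce the theorem from Lemma \ref{lem:minkowski} and the formula for the divergence of a Lie bracket.

\subsection*{Structure of the paper}
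Section \ref{sec:prelim} collects the definitions and the results that we quote. The correspondence is proved in Section \ref{sec:main}, and Theorems E and F in Section \ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Affine differential geometry}
We write $D_X$ for the ordinary derivative of a vector-valued function along a vector field $X$, so that $f_*X=D_Xf$. An immersion $f:M\to E$ with a transverse vector field $\xi$ is \emph{equiaffine} if $\xi_*=-f_*\circ S$ for an endomorphism $S$ of $TM$, the \emph{shape operator}. Its \emph{conormal map}, or \emph{dual}, $\nu:M\to E^*$ and its \emph{affine metric} $h$ are defined by
\begin{equation}\label{eq:conormal}
\pair{\nu}{\xi}=1,\qquad \pair{\nu}{f_*Y}=0,\qquad h(X,Y)=\pair{\nu}{D_Xf_*Y}.
\end{equation}
The pair $(f,\xi)$ is \emph{non-degenerate} if $h$ is. It is a \emph{Blaschke immersion} if moreover $|\det(\xi,f_*\cdot,\dots,f_*\cdot)|$ is the volume density $\vol_h$.

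An immersion $x:M\to E$ transverse to its position vector is \emph{centroaffine}. Its dual and its \emph{centroaffine metric} $g$ are the dual and the affine metric of the pair $(x,x)$. We set
\[
\theta_x(X_1,\dots,X_n)=\det(x,x_*X_1,\dots,x_*X_n).
\]
We call $x$ a \emph{proper affine sphere} if $(x,\lambda x)$ is a Blaschke immersion for some constant $\lambda\ne0$. This pair has affine metric $g/\lambda$, so the condition reads $|\lambda|^{(n+2)/2}|\theta_x|=\vol_g$. Thus, for non-degenerate $g$,
\begin{equation}\label{eq:sphere}
x\text{ is a proper affine sphere}\iff |\theta_x|/\vol_g\text{ is constant}.
\end{equation}
The same definitions apply in $E^*$, with the dual determinant.

\subsection{Convex projective geometry}
By a \emph{hyperbolic affine sphere} we mean a centroaffine immersion with $g$ positive definite and $|\theta_x|=\vol_g$; this is the normalization $\lambda=1$. A \emph{properly convex} domain $\Omega$ is the projectivization of an open convex cone $\mathcal C\subset E$ containing no line. It is \emph{strictly convex} if $\partial\Omega$ contains no segment. The functionals that are positive on $\overline{\mathcal C}\setminus\{0\}$ form the dual cone $\mathcal C^*$. Its projectivization is denoted by $\Omega^*$, and $\partial\Omega^*$ is the set of supporting hyperplanes of $\Omega$. The following result is needed only for Theorem E.

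\begin{theorem}[{\cite{CY77,CY86,Gig78,Gig81}; see \cite[\S 7]{Lof08} for the full attribution}]\label{thm:CY}
Each such cone $\mathcal C$ contains a unique properly embedded convex hyperbolic affine sphere $\Sigma_{\mathcal C}$ asymptotic to $\partial\mathcal C$. It is complete, it projects diffeomorphically onto $\Omega$, and its conormal map is a diffeomorphism onto $\Sigma_{\mathcal C^*}$. Every complete hyperbolic affine sphere is an embedding onto some $\Sigma_{\mathcal C}$.
\end{theorem}

\subsection{The principal $\R$-bundle structure}
We write the points of $\h^{n+1,n}$ as $(-x,y)$, with $\pair{y}{x}=1$, and its tangent vectors as $Z=(-\dot x,\dot y)$, with $\pair{y}{\dot x}+\pair{\dot y}{x}=0$. The $\R$-action is generated by the unit spacelike field $\zeta=(-x,-y)$. The $1$-form $\eta=\hat\g(\zeta,\cdot)$ satisfies
\[
\eta(Z)=\pair{y}{\dot x},\qquad
\dd\eta(Z_1,Z_2)=\pair{\dot y_1}{\dot x_2}-\pair{\dot y_2}{\dot x_1}.
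\]
The \emph{horizontal distribution} $\ker\eta$ is given by $\pair{y}{\dot x}=\pair{\dot y}{x}=0$, so it is preserved by $(\mathrm{Id},-\mathrm{Id})$. Let $\phi$ be this involution on $\ker\eta$, extended by $\phi(\zeta)=0$. The tuple $(\eta,\zeta,\phi,\hat\g)$ is the \emph{para-Sasaki structure} of $\h^{n+1,n}$. The restrictions of $\hat\g$ and $\phi$ to $\ker\eta$ are $\R$-invariant. They descend to the metric $\g$ and the para-complex structure $\p$ of $\h^n_\tau$, whose symplectic form is $\ome=\g(\cdot,\p\cdot)$. On $\h^{n+1,n}$ we therefore have
\begin{equation}\label{eq:bundle}
\hat\g=\pi^*\g+\eta^2,\qquad \hat\g(\cdot,\phi\,\cdot)=\pi^*\ome=-\tfrac12\dd\eta .
\end{equation}
On horizontal vectors the last equality is the above formula for $\dd\eta$, and both sides vanish when an argument is $\zeta$.

A map $\sigma:M\to\h^{n+1,n}$ is \emph{horizontal} if $\sigma^*\eta=0$, and \emph{$\phi$-anti-invariant} if $\hat\g(\sigma_*\cdot,\phi\,\sigma_*\cdot)=0$. Its projection $\bar\sigma=\pi\circ\sigma$ is \emph{Lagrangian} if $\bar\sigma^*\ome=0$. By \eqref{eq:bundle},
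\begin{equation}\label{eq:closed}
\sigma\text{ is $\phi$-anti-invariant}\iff\bar\sigma\text{ is Lagrangian}\iff\sigma^*\eta\text{ is closed}.
\end{equation}

An immersion is \emph{non-degenerate} if its induced metric is, and it is then \emph{maximal} if its mean curvature vector $\mathbf H$ vanishes. Let $\Delta=\dv\grad$ be the Laplacian of the induced metric. We use two textbook facts:
\begin{equation}\label{eq:textbook}
n\,\mathbf H_\sigma=\Delta\sigma-n\sigma,\qquad\text{and}\qquad
\mathbf H_{\bar\sigma}=\pi_*\mathbf H_\sigma\ \text{ if $\sigma$ is horizontal}.
\end{equation}
The first is the trace of the Gauss formula for the quadric. The second holds for any pseudo-Riemannian submersion, because the covariant derivative of one horizontal lift along another projects to the covariant derivative on the base (\cite[Chapter 7]{ON83}).

\section{The main construction}\label{sec:main}

\subsection{Immersions in the pseudohyperbolic space}\label{sec:immersions}

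\begin{defi}
A \emph{dual pair} is a map $(x,y):M\to E\times E^*$ such that $\pair{y}{x}=1$ and $\pair{y}{\dd x}=0$. Equivalently, $\sigma=(-x,y)$ is a horizontal map into $\h^{n+1,n}$. Its \emph{metric} is $g=\sigma^*\hat\g=\bar\sigma^*\g$, and the pair is \emph{non-degenerate} if $g$ is.
\end{defi}

\noindent A dual pair also satisfies $\pair{\dd y}{x}=0$, so $x$ and $y$ play symmetric roles. Differentiating $\pair{y}{x_*Y}=0$ gives $\pair{y}{D_Xx_*Y}=-\pair{y_*X}{x_*Y}$. This expression is symmetric in $X,Y$, because $\pair{y}{x_*[X,Y]}=0$. Hence
\begin{equation}\label{eq:metric}
g(X,Y)=-\pair{y_*X}{x_*Y}=\pair{y}{D_Xx_*Y}=\pair{D_Xy_*Y}{x}.
\end{equation}

\begin{lemma}\label{lem:pair}
In a non-degenerate dual pair, $x$ and $y$ are mutually dual centroaffine immersions, both with centroaffine metric $g$. Moreover, there is a smooth function $\beta$ such that
\[
|\theta_x|=e^{\beta}\,\vol_g,\qquad |\theta_y|=e^{-\beta}\,\vol_g .
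\]
\end{lemma}

\begin{proof}
In local coordinates, the matrix of pairings between $(y,\partial_1y,\dots,\partial_ny)$ and $(x,\partial_1x,\dots,\partial_nx)$ is block diagonal, with blocks $1$ and $(-g_{ij})$. So both families are bases, and the product of their determinants is $\pm\det(g_{ij})$. The duals and the metrics are read off from \eqref{eq:conormal} and \eqref{eq:metric}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Since $\xi_*=-f_*\circ S$, the map $(\xi,\nu)$ is a dual pair. Thus $\sigma$ is horizontal, and by \eqref{eq:closed} it is $\phi$-anti-invariant and $\bar\sigma$ is Lagrangian. Differentiating $\pair{\nu}{f_*Y}=0$ gives $\pair{\nu_*X}{f_*Y}=-h(X,Y)$. Therefore $g=-h(\cdot,S\cdot)$ by \eqref{eq:metric}. This form is non-degenerate, so $\sigma$ and $\bar\sigma$ are non-degenerate immersions. By Lemma \ref{lem:pair}, $g$ is the centroaffine metric of $\nu$.
\end{proof}

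\noindent If $S$ is singular, only the non-degeneracy of $g$ is lost, since $\pair{\nu_*\cdot}{f_*\cdot}=-h$ still makes $\nu$ an immersion. The anti-isometry $(v,\varphi)\mapsto(-v,\varphi)$ transfers all the results of this section to the map $(\xi,\nu)$ into the pseudosphere $\mathbb S^{n,n+1}$, with $-g$ in place of $g$.

\subsection{The mean curvature}\label{sec:mean}
The following local form of Minkowski's formula is the heart of the proof.

\begin{lemma}\label{lem:minkowski}
Every non-degenerate dual pair satisfies
\[
\Delta y=ny-y_*\grad\beta,\qquad \Delta x=nx+x_*\grad\beta .
\]
\end{lemma}

\begin{proof}
Fix $a\in E$, and put $u=\pair{y}{a}$ and $U=\grad u$. Then
\begin{equation}\label{eq:a}
a=u\,x-x_*U,
\end{equation}
because by \eqref{eq:metric} both sides have the same pairings with $y$ and with every $y_*X$. Consider the $(n-1)$-form
\[
\alpha(X_2,\dots,X_n)=\det(a,x,x_*X_2,\dots,x_*X_n).
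\]
Since $\dd(\dd x)=0$, its exterior derivative is
\[
\dd\alpha(X_1,\dots,X_n)=n\det(a,x_*X_1,\dots,x_*X_n).
\]
Substituting \eqref{eq:a} into the two determinants gives $\alpha=\iota_U\theta_x$ and $\dd\alpha=nu\,\theta_x$. Thus the divergence of $U$ with respect to $|\theta_x|=e^\beta\vol_g$ is $nu$, that is,
\[
\Delta u+\dd u(\grad\beta)=nu .
\]
As $a$ is arbitrary, this is the first identity. Exchanging $x$ and $y$ changes the sign of $\beta$ and gives the second.
\end{proof}

\begin{theorem}\label{thm:maximal}
For a non-degenerate dual pair $(x,y)$ and $\sigma=(-x,y)$, we have
\[
n\,\mathbf H_\sigma=\phi(\sigma_*\grad\beta),\qquad
n\,\mathbf H_{\bar\sigma}=\p(\bar\sigma_*\grad\beta).
\]
Consequently, each of the following holds if and only if $\beta$ is constant: $\sigma$ is maximal; $\bar\sigma$ is maximal; $x$ is a proper affine sphere; $y$ is a proper affine sphere.
\end{theorem}

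\begin{proof}
Lemma \ref{lem:minkowski} gives
\[
\Delta\sigma-n\sigma=(-x_*\grad\beta,\,-y_*\grad\beta)=\phi(\sigma_*\grad\beta),
\]
and both formulas follow from \eqref{eq:textbook}. The maps $\phi\circ\sigma_*$ and $\p\circ\bar\sigma_*$ are injective, which proves the first two equivalences. The other two follow from \eqref{eq:sphere} and Lemma \ref{lem:pair}.
\end{proof}

\noindent Corollary B is the case $(x,y)=(\xi,\nu)$.

\subsection{The inverse problem}\label{sec:inverse}

\begin{proof}[Proof of Theorem C and Corollary D]
By \eqref{eq:closed}, every lift is $\phi$-anti-invariant and $\sigma_0^*\eta$ is closed. Since $M$ is simply connected, $\sigma_0^*\eta=-\dd\hat\mu$ for some function $\hat\mu$. Then
\[
\sigma_\mu^*\eta=\pair{e^{-\mu}y}{\dd(e^\mu x)}=\dd\mu-\dd\hat\mu ,
\]
which proves (ii). By \eqref{eq:bundle}, the induced metric splits into horizontal and vertical parts as
\[
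\sigma_\mu^*\hat\g=\bar\sigma^*\g+(\dd\mu-\dd\hat\mu)^2 .
\]
This completes (i), and shows that $(e^{\hat\mu}x,e^{-\hat\mu}y)$ is a non-degenerate dual pair. Adding a constant $c$ to $\hat\mu$ multiplies its components by $e^c$ and $e^{-c}$. Now (iii) follows from Lemma \ref{lem:pair}, and Corollary D from Theorem \ref{thm:maximal}.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{A boundary problem}\label{sec:boundary}
Let $\Omega$ be any properly convex domain, and $\mathcal C$ a cone over it. Let $x$ be the inclusion of $\Sigma_{\mathcal C}$ and $y$ its dual. We denote by $L_\Omega\subset\hat\h^n_\tau$ the image of $([x],[y])$, which is unchanged if $\mathcal C$ is replaced by $-\mathcal C$. By Theorem \ref{thm:CY}, it is the graph of a diffeomorphism $\Omega\to\Omega^*$, and its induced metric $g$ is positive definite and complete. It is Lagrangian by \eqref{eq:closed} and maximal by Theorem \ref{thm:maximal}.

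\begin{lemma}\label{lem:boundary}
The set $\partial_\infty L_\Omega$ is contained in $\overline\Lambda_\Omega$, and its two projections are $\partial\Omega$ and $\partial\Omega^*$.
\end{lemma}

\begin{proof}
The closure of $L_\Omega$ lies in $\overline\Omega\times\overline{\Omega^*}$. A flag in this product consists of a point of $\overline\Omega$ and a hyperplane through it that misses $\Omega$, so it belongs to $\overline\Lambda_\Omega\subset\partial\Omega\times\partial\Omega^*$.

Every point of $\partial\Omega$ (resp.\ $\partial\Omega^*$) is the limit of $[x(p_k)]$ (resp.\ $[y(p_k)]$) for a sequence $p_k$ leaving all compact sets. Both $x$ and $y$ are proper, so their Euclidean norms tend to infinity along $p_k$, while $\pair{y}{x}=1$. Hence every accumulation point of $([x(p_k)],[y(p_k)])$ is a flag, and one exists by compactness.
\end{proof}

\begin{proof}[Proof of Theorem E]
By strict convexity, each supporting hyperplane touches $\partial\Omega$ at a single point. So the projection $\overline\Lambda_\Omega\to\partial\Omega^*$ is injective, and Lemma \ref{lem:boundary} gives $\partial_\infty L_\Omega=\overline\Lambda_\Omega$.

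Let $L$ be another solution, possibly immersed. Its universal cover lifts to $\h^n_\tau$. By Theorems C and \ref{thm:maximal}, it comes from a dual pair with $\beta$ constant. Replacing $(x,y)$ by $(e^cx,e^{-c}y)$ adds $(n+1)c$ to $\beta$, so we may assume $\beta=0$. Then $x$ is a complete hyperbolic affine sphere, and Theorem \ref{thm:CY} gives $L=L_{\Omega'}$ for a properly convex domain $\Omega'$. Lemma \ref{lem:boundary} shows that $\partial\Omega'=\partial\Omega$. Hence $\Omega'$ is one of the two components $\Omega$ and $\R\mathbb P^n\setminus\overline\Omega$ of $\R\mathbb P^n\setminus\partial\Omega$. For $n\ge2$ the second contains a projective line, so $\Omega'=\Omega$.
\end{proof}

\noindent For $n=1$ both components are intervals, and they give two distinct solutions with the same boundary.

\subsection{Harmonic maps in the symmetric space}\label{sec:harmonic}
We view scalar products as symmetric maps $Q:E\to E^*$. Up to a constant factor, the invariant metric of $\mathbb X_{n+1}$ is $\tr\big((Q^{-1}\dd Q)^2\big)$. A map $Q:(M,g)\to\mathbb X_{n+1}$ is harmonic as soon as the matrix of $1$-forms $J=Q^{-1}\dd Q$ is divergence-free. Indeed, a compactly supported variation $\dot Q=QT$ gives $\dot J=\dd T+[J,T]$. Since $\tr\big(J(X)[J(X),T]\big)=0$, the first variation of the energy is a constant multiple of $\int_M\tr(T\dv J)\,\vol_g$.

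Let $x$ be a hyperbolic affine sphere with dual $y$, so that $\beta=0$. Define $Q$ by
\begin{equation}\label{eq:Q}
Qx=y,\qquad Q(x_*X)=-y_*X .
\end{equation}
By \eqref{eq:metric}, a $g$-orthonormal basis $(e_i)$ gives a $Q$-orthonormal basis $(x,x_*e_1,\dots,x_*e_n)$. The latter has determinant $\pm1$, so $\det Q=1$ and $Q$ is the Blaschke lift.

\begin{lemma}\label{lem:current}
Fix $a\in E$ and $\psi\in E^*$. Let $U$ and $W$ be the gradients of $u=\pair{y}{a}$ and $w=\pair{\psi}{x}$. Then
\[
\pair{\psi}{J(X)a}=g\big(X,\ [U,W]+wU-uW\big).
\]
\end{lemma}

\begin{proof}
Taking exterior derivatives in \eqref{eq:Q}, we get
\[
(D_XQ)x=2y_*X,\qquad (D_XQ)(x_*Y)=(D_YQ)(x_*X).
\]
Together with \eqref{eq:a}, this gives $(D_XQ)a=2u\,y_*X-(D_UQ)(x_*X)$.

Let $b=Q^{-1}\psi$. The dual version of \eqref{eq:a} is $\psi=w\,y-y_*W$, so $b=w\,x+x_*W$. Since $\psi$ is constant, $(D_UQ)b=-Q(D_Ub)$. The symmetry of $Q$ and of $D_UQ$ now yields
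\[
\pair{\psi}{J(X)a}=\pair{(D_XQ)a}{b}=\pair{y_*X}{2u\,b-D_Ub}.
\]
Since $a=u\,x-x_*U$ is constant,
\[
D_Ub=D_Ub+D_Wa=\big(U(w)+W(u)\big)\,x+x_*\big(wU+uW+[U,W]\big).
\]
Substitute the expressions for $b$ and $D_Ub$, and apply $\pair{y_*X}{x}=0$ and \eqref{eq:metric}.
\end{proof}

\begin{proof}[Proof of Theorem F]
By Lemma \ref{lem:minkowski}, $\dv U=nu$ and $\dv W=nw$. Moreover $U(w)=g(U,W)=W(u)$. Therefore
\begin{align*}
\dv[U,W]&=U(\dv W)-W(\dv U)=0,\\
\dv(wU-uW)&=w\dv U-u\dv W=0 .
\end{align*}
By Lemma \ref{lem:current}, every entry of $J$ is divergence-free, so $Q$ is harmonic.
\end{proof}

\end{document}
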